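\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\h{\mathcal{H}}
\def\B{\mathcal{B}(\h)}
\def\I{\mathfrak{I}}
\def\J{\mathfrak{J}}
\def\K{\mathfrak{K}}
\def\F{\mathfrak{F}}
\def\So{\mathfrak{S}_1}
\def\BI{\mathcal{B}(\I)}
\def\U{\mathcal{U}}
\def\UJ{\mathcal{U}_{\J}}
\def\UK{\mathcal{U}_{\K}}
\def\UF{\mathcal{U}_{\F}}
\def\g{\mathfrak{g}}
\def\gc{\mathfrak{g}_{\CC}}
\def\M{\mathcal{M}}
\def\noi{\noindent}
\newcommand{\PI}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Geometry of unitary orbits in Banach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
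\maketitle

\begin{abstract}
\noi Let $\J$ be a symmetrically-normed ideal on a Hilbert space $\h$, and let $\UJ$ be the group of unitaries in $1+\J$. Chiumiento and Di Iorio y Lucero determined when the $\UJ$-orbit of a pinching operator under the left representation is a submanifold of $\mathcal{B}(\J)$. We solve this problem for every vector $v$ of every norm continuous representation of the unitary group on a Banach space. The orbit $\UJ(v)$ is a submanifold if and only if $v$ has finite support, which means that $v$ is fixed by the compact unitary perturbations of the identity supported in some subspace of finite codimension. If $\J$ is not the ideal $\K$ of compact operators, this is also equivalent to the orbit being closed, to its tangent spaces being closed, and to the equality of its two natural topologies. We deduce a description of all operators on an ideal $\I$ whose left orbit is a submanifold, and we treat the adjoint orbits of pinching operators. We also show that the left $\UK$-orbit of a pinching with infinitely many blocks is a quasi submanifold of $\BI$ exactly when $\I$ is $\K$ or the trace class. An application to orbits of non-normal operators is included.
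\end{abstract}

\section{Introduction}

Throughout, $\h$ is a separable complex Hilbert space of infinite dimension, $\B$ is its algebra of bounded operators, and $\U$ is its unitary group. A symmetrically-normed ideal $\J$ determines the Banach-Lie group
\[ \UJ=\{\, u\in\U \,:\, u-1\in\J \,\}, \]
whose Lie algebra is the space $\J_{sh}$ of skew-hermitian elements of $\J$. The largest of these groups is $\UK$, where $\K$ is the ideal of compact operators.

Given nonzero mutually orthogonal projections $\{p_i\}_1^w$, $1\le w\le\infty$, put $p_0=1-\sum_{i=1}^w p_i$. Let $P(y)=\sum_{i=1}^w p_iyp_i$ be the associated pinching operator on an ideal $\I=\mathfrak{S}_\Phi$, and let $L_u$ be left multiplication by $u$. Chiumiento and Di Iorio y Lucero \cite[Theorems 3.9 and 3.16]{CD} proved that $\{L_uPL_{u^*}: u\in\U_\I\}$ is a submanifold of $\BI$ if and only if
\begin{equation}\label{cond}
w<\infty \ \text{ and exactly one of } p_0,\dots,p_w \text{ has infinite rank.}
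\end{equation}
For $\I\ne\K$ they showed that (\ref{cond}) is also equivalent to the closedness of the tangent spaces, and to the equality of the quotient and norm topologies. For $\I=\K$ they showed that the orbit is always a quasi submanifold. A parallel theory exists for the orbit $\{uau^*:u\in\UJ\}$ of a normal operator \cite{Bo,BR,La,AL,ALR}. Its most complete form known to us is due to Belti\c t\u a and Larotonda \cite{BL}.

The purpose of this paper is to remove all assumptions on the point whose orbit is taken, and on the space in which it lies. Let $\rho$ be any norm continuous representation of $\U$ on a Banach space $X$, let $v\in X$, and set
\[ \UJ(v)=\{\,\rho(u)v \,:\, u\in\UJ\,\}. \]
We say that $v$ has \emph{finite support} if there is a finite dimensional subspace $F\subseteq\h$ such that $\rho(u)v=v$ for all $u\in\UK$ that fix $F$ pointwise. Vectors of this kind are familiar from Olshanski's theory of tame unitary representations \cite{Ol}. Our main result is that
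\begin{center}
\emph{for every $\J$, the orbit $\UJ(v)$ is a submanifold of $X$\\ if and only if $v$ has finite support.}
\end{center}
The ideal $\J$ need not have the form $\mathfrak{S}_\Phi$, nor be arithmetically mean closed.

For a pinching or a normal operator, the isotropy algebra is a known commutant, and explicit test operators are available. For a general vector it is only a closed Lie algebra of compact operators. The main new ingredient is a gap property of such Lie algebras (Lemma \ref{gap}), which supplies the test operators. Its proof uses Riesz projections of an inner derivation to produce finite rank elements, a device from the work of Wojty\'nski \cite{Wo} and of Shulman and Turovskii \cite{ST}. The two obstructions that we then exploit were identified, for pinchings, in \cite{CD}. They are the discrepancy between the ideal norm and the uniform norm, and the fact that $c_0$ is not complemented in $\ell^\infty$.

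The paper is arranged as follows.

Section 2 fixes the terminology and states the results that we quote.

Section 3 contains the main theorems. For $\J\neq\K$, Theorem \ref{main} gives nine equivalent conditions, among them that the orbit is closed, or merely locally closed. Theorem \ref{mainK} deals with $\J=\K$.

In Section 4 we return to $\BI$, now with two unrelated ideals $\I$ and $\J$. Theorem \ref{allT} describes all $T\in\BI$ whose left orbit is a submanifold. Theorem \ref{pinch} recovers the criterion (\ref{cond}) and extends it to the adjoint orbit of $P$, which was considered in \cite[Section 4]{CD} with the quotient topology. Theorem \ref{quasi} determines the ideals $\I$ for which the left $\UK$-orbit of $P$ is a quasi submanifold.

Section 5 applies the results to orbits of arbitrary operators and tuples of operators.

\section{Preliminaries}

\noi\textbf{Symmetrically-normed ideals.}
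Our reference is \cite{GK}. We write $(\xi\otimes\eta)\zeta=\PI{\zeta}{\eta}\xi$. The finite rank operators and the trace class are denoted by $\F$ and $\So$, and the trace and Hilbert-Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$. A \emph{symmetrically-normed ideal} is an ideal $\F\subseteq\J\subseteq\K$ of $\B$ with a complete norm such that $\|xyz\|_\J\le\|x\|\,\|y\|_\J\|z\|$ and $\|\xi\otimes\eta\|_\J=\|\xi\|\,\|\eta\|$. One has $\|y\|\le\|y\|_\J=\|y^*\|_\J$ on $\J$, and $\|y\|_\J\le\|y\|_1$ on $\So\subseteq\J$.

Let $\varphi_\J(k)$ be the norm in $\J$ of a projection of rank $k$. The Schmidt expansion shows that the singular values of $y\in\J$ satisfy
\begin{equation}\label{sk}
s_k(y)\,\varphi_\J(k)\le\|y\|_\J .
\end{equation}
If the nondecreasing sequence $\varphi_\J$ is bounded, then $\|\cdot\|_\J$ and $\|\cdot\|$ are equivalent on $\F$, and so $\J=\K$. Thus $\varphi_\J(k)\to\infty$ whenever $\J\ne\K$. When $\J=\K$ the two norms are equivalent, and we use the uniform one. For a symmetric norming function $\Phi$, the ideal $\mathfrak{S}_\Phi$ consists of the compact $y$ for which $\sup_n\Phi(s_1(y),\dots,s_n(y),0,\dots)$ is finite, normed by this supremum.

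If $M\subseteq\h$ is a closed subspace with orthogonal projection $q$, we put $\K_M=q\K q$ and $\U_M=\U\cap(1+\K_M)$. By the spectral theorem, every element of $\U$, or of $\U_M$, is $e^x$ with $\|x\|\le\pi$ and $x$ in $\B_{sh}$, or in $(\K_M)_{sh}$, respectively. Also, $\UF=\U\cap(1+\F)$ is dense in the Polish group $\UK$.

\medskip

\noi\textbf{Representations.}
Complex Banach spaces will be regarded as real ones. A \emph{representation} of $\U$ or $\UK$ on a Banach space $X$ is a homomorphism $\rho$ into the invertible operators on $X$ which is continuous from the uniform norm to the norm of $\mathcal{B}(X)$. Like every continuous homomorphism of Banach-Lie groups, $\rho$ is real analytic, and $\rho(e^x)=e^{d\rho(x)}$ for a bounded Lie algebra homomorphism $d\rho$ (see \cite[Chapter III]{Bour}). Hence $\|\rho(u)\|\le e^{\pi\|d\rho\|}$. Replacing the norm of $X$ by the equivalent norm $\sup_u\|\rho(u)\,\cdot\,\|$, we assume that $\rho$ is isometric.

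For a fixed $v\in X$ we use the notation
\[ \delta(x)=d\rho(x)v,\qquad G=\{u\in\UK:\rho(u)v=v\},\qquad \g=\{x\in\K_{sh}:\delta(x)=0\}. \]
Then $\g$ is a closed real Lie algebra. Its complexification $\gc=\g+i\g$ is a closed complex Lie subalgebra of $\K$, stable under adjoints, with skew-hermitian part $\g$. The vector $v$ has finite support if and only if $\U_M\subseteq G$ for some closed subspace $M$ of finite codimension. This inclusion is equivalent to $\K_M\subseteq\gc$.

The \emph{tangent space} of $\UJ(v)$ at $v$ is $\delta(\J_{sh})$, and the other tangent spaces are its images under the operators $\rho(u)$. The quotient topology of $\UJ(v)$ coincides with the topology inherited from $X$ exactly when $u\mapsto\rho(u)v$ is open as a map onto the orbit. By homogeneity, this amounts to the following property.
\begin{itemize}
\item[(O)] For each $\epsilon>0$ there is $\gamma>0$ such that every $v'\in\UJ(v)$ with $\|v'-v\|<\gamma$ equals $\rho(b)v$ for some $b\in\UJ$ with $\|b-1\|_\J<\epsilon$.
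\end{itemize}
The same terminology applies to the full orbit $\U(v)$, with the uniform norm.

\medskip

\noi\textbf{Submanifolds.}
A subset $N\subseteq X$ is a \emph{quasi submanifold} if each of its points lies in the domain $V$ of a $C^1$ chart $\phi$ of $X$ with $\phi(V\cap N)=\phi(V)\cap Y_0$, where $Y_0$ is a closed subspace of the model space. It is a \emph{submanifold} if $Y_0$ can be taken complemented. A quasi submanifold is locally closed, that is, open in its closure. All the charts that we construct are real analytic, so our results hold equally for any class of smoothness. We shall need two classical theorems.

\begin{theorem}[Effros \cite{Ef}]\label{effros}
If a Polish group acts continuously and transitively on a Polish space, then its orbit maps are open.
\end{theorem}

\begin{theorem}[Rosenthal \cite{Ro}]\label{rosenthal}
Let $S:\ell^\infty\to Y$ be a bounded operator into a Banach space. If the images of the unit vectors are bounded away from zero, then $Y$ contains an isomorphic copy of $\ell^\infty$.
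\end{theorem}

\section{Differential structure of $\UJ(v)$}

In this section $\J$ is a symmetrically-normed ideal, $\rho$ is a representation of $\UK$ on $X$, and $v\in X$. We say explicitly when $\rho$ is assumed to be defined on $\U$. We start with three general facts.

\begin{lemma}\label{log}
There is $r\in(0,1/2]$ with the following properties.
\begin{itemize}
\item[a)] If $g\in G$ and $\|g-1\|<r$, then $\log g\in\g$.
\item[b)] If $u,u'\in\UK$ satisfy $\|u-1\|<r$, $\|u'-1\|<r$ and $u-u'\in\J$, then $\log u-\log u'\in\J$ and $\|\log u-\log u'\|_\J\le2\|u-u'\|_\J$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $r\le1/2$ with $2r\|d\rho\|\le1$. In a) we have $\|\log g\|\le 2r$, so $A=d\rho(\log g)$ has norm at most one. Then $\sum_{k\ge0}A^k/(k+1)!$ is invertible. This operator sends $Av$ to $e^Av-v=0$, whence $Av=0$. For b), insert the estimate $\|(u-1)^k-(u'-1)^k\|_\J\le kr^{k-1}\|u-u'\|_\J$ in the power series of the logarithm.
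\end{proof}

\begin{lemma}\label{openclosed}
If $\UJ(v)$ satisfies {\rm(O)}, then $\delta(\J_{sh})$ is closed in $X$.
\end{lemma}
\begin{proof}
Put $t=r/2$, and let $\gamma$ correspond to $\epsilon=t/8$. Let $x\in\J_{sh}$ have $\J$-norm $t$, and $\J$-distance at least $t/2$ from $\g\cap\J$. We claim that $\|\delta(x)\|\ge\gamma$. Otherwise
\[ \|\rho(e^x)v-v\|=\Big\|\int_0^1\rho(e^{sx})\delta(x)\,ds\Big\|<\gamma, \]
so $\rho(e^x)v=\rho(b)v$ with $\|b-1\|_\J<t/8$. Then $g=b^*e^x$ belongs to $G\cap\UJ$, and it satisfies $\|g-e^x\|_\J<t/8$ and $\|g-1\|<r$. Lemma \ref{log} gives $\log g\in\g\cap\J$ and $\|x-\log g\|_\J<t/4$, contrary to the choice of $x$.

Every nonzero class in $\J_{sh}/(\g\cap\J)$ has a representative of norm at most twice its quotient norm. After scaling, the claim shows that the operator induced by $\delta$ on this quotient is bounded below. Hence its range is closed.
\end{proof}

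\begin{lemma}\label{charts}
Let $\Gamma$ be $\UK$ or $\U$, with Lie algebra $\mathfrak{a}$, and let $\rho$ be defined on $\Gamma$ or on $\U$. Let $\M$ be a closed subspace of the domain of $\delta$ such that $\delta|_\M$ has a bounded left inverse and
$\mathfrak{a}=(\mathfrak{a}\cap\M)\oplus(\mathfrak{a}\cap\ker\delta)$.
If $\Gamma(v)$ satisfies {\rm(O)}, then it is a real analytic quasi submanifold of $X$. If moreover $\M\subseteq\mathfrak{a}$, it is a submanifold modelled on $\M$.
\end{lemma}
\begin{proof}
Let $Y$ be the kernel of the left inverse, so that $X=\delta(\M)\oplus Y$. By the inverse function theorem, $\Theta(z,y)=\rho(e^z)v+y$ is an analytic diffeomorphism from a neighborhood $W_1\times W_2$ of the origin in $\M\times Y$ onto a neighborhood of $v$. By the same theorem, the products $e^ze^x$ with $z\in W_1\cap\mathfrak{a}$ and $x\in\mathfrak{a}\cap\ker\delta$ cover a neighborhood of $1$ in $\Gamma$. Hence (O) gives an open set $V$ with $v\in V\subseteq\Theta(W_1\times W_2)$ and $V\cap\Gamma(v)\subseteq\Theta((W_1\cap\mathfrak{a})\times\{0\})$. Therefore
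\[ \Theta^{-1}(V\cap\Gamma(v))=\Theta^{-1}(V)\cap\big((\mathfrak{a}\cap\M)\times\{0\}\big). \]
Charts at the other points are obtained by translation.
\end{proof}

\subsection{Vectors with finite support}

\begin{proposition}\label{suff}
Suppose that $v$ has finite support. Then $\UJ(v)=\UF(v)=\UK(v)$. This set is a closed real analytic submanifold of $X$, modelled on a real Hilbert space. Its tangent spaces are complemented, and its topology is the quotient topology from $\UJ$.
\end{proposition}
\begin{proof}
Choose $M$ of least codimension with $\K_M\subseteq\gc$. Put $F=M^\perp$, and let $q$ and $f$ be the projections onto $M$ and $F$. We identify $\mathcal{B}(F,M)$ with $q\B f$, and write $\widehat c=c-c^*$.

\smallskip
\emph{Step 1: every $x\in\g$ commutes with $q$.} Put $c=qxf$. The operator $x'=x-qxq$ lies in $\g$, and $[y,x']=yc+c^*y$ for $y\in\K_M$. Suppose that $c\ne0$. Choose $\eta_0\in M$ with $\zeta:=c^*\eta_0\ne0$, and a unit vector $\eta\in M$ orthogonal to the range of $c$. Taking $y=\eta\otimes\eta_0$ gives $\eta\otimes\zeta\in\gc$. It follows that $\gc$ contains
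\[ [\eta'\otimes\eta,\eta\otimes\zeta]=\eta'\otimes\zeta\quad(\eta'\in M),\qquad
[\zeta\otimes\eta,\eta\otimes\zeta]=\zeta\otimes\zeta-\|\zeta\|^2\,\eta\otimes\eta, \]
together with their adjoints. Thus $\K_{M\oplus\CC\zeta}\subseteq\gc$, against the choice of $M$. So $c=0$.

Consequently $\g=(\g\cap\K_F)\oplus(\K_M)_{sh}$. Let $\mathfrak{m}$ be a complement of $\g\cap\K_F$ in the finite dimensional space $(\K_F)_{sh}$, and put
\[ \M=\mathfrak{m}\oplus\{\,\widehat c\,:\,c\in\mathcal{B}(F,M)\,\}. \]
This is a closed subspace of $\K_{sh}$, isomorphic to a real Hilbert space, and $\K_{sh}=\M\oplus\g$. Since $\M\subseteq\F$, we have $\delta(\J_{sh})=\delta(\M)$.

\smallskip
\emph{Step 2: $\delta(\M)$ is complemented.} Fix a unit vector $e\in M$, and let $M'=M\ominus\CC e$. The real linear map $\zeta\mapsto\delta(\widehat{e\otimes\zeta})$ is injective on the finite dimensional space $F$. So it has a bounded real linear left inverse $\lambda:X\to F$. For $\eta\in M'$ put $y_\eta=e\otimes\eta-\eta\otimes e\in\g$. For $v'\in X$ define a bounded real linear operator by
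\[ \Psi_0(v'):M'\to F,\qquad \Psi_0(v')\eta=\lambda\big(d\rho(y_\eta)v'\big). \]
If $c\in\mathcal{B}(F,M')$, then $\delta(y_\eta)=0$ gives
\[ d\rho(y_\eta)\,\delta(\widehat c\,)=\delta([y_\eta,\widehat c\,])=\delta(\widehat{y_\eta c})=\delta(\widehat{e\otimes c^*\eta}). \]
Hence $\Psi_0(\delta(\widehat c\,))=c^*$. Let $\Psi(v')\in\mathcal{B}(F,M')$ be the adjoint of the complex linear operator $\eta\mapsto\frac12(\Psi_0(v')\eta-i\Psi_0(v')(i\eta))$. Then $\Psi$ is bounded and real linear, and $\Psi(\delta(\widehat c\,))=c$. So the space $\{\delta(\widehat c\,):c\in\mathcal{B}(F,M')\}$ is the range of a bounded projection on $X$. It has finite codimension in $\delta(\M)$, and thus $\delta(\M)$ is closed and complemented as well. As $\delta|_\M$ is injective, the open mapping theorem shows that it has a bounded left inverse.

\smallskip
\emph{Step 3: the orbits agree, and {\rm(O)} holds.} Fix $F'\subseteq M$ with $\dim F'=\dim F$, and put $W=F\oplus F'$. Let $u\in\UK$. There is $k\in\U_M\cap\UF$ with $k^*quF\subseteq F'$, and then $k^*uF\subseteq W$. Choose $a$ in the compact group $\U_W$ that agrees with $k^*u$ on $F$. Then $a^*k^*u\in\U_M\subseteq G$. Since also $k\in G$, we get
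\[ \rho(u)v=\rho(ka)v,\qquad \|\rho(u)v-v\|=\|\rho(a)v-v\|. \]
The first equality shows that $\UK(v)=\UF(v)$, and hence that $\UJ(v)$ is the same set.

Let $\epsilon>0$. By compactness there is $\gamma>0$ such that every $a\in\U_W$ with $\|\rho(a)v-v\|<\gamma$ satisfies $\|a-g\|_\J<\epsilon$ for some $g\in G\cap\U_W$. If $\|\rho(u)v-v\|<\gamma$, take $k,a,g$ as above and put $b=kag^*k^*$. Then $\rho(b)v=\rho(u)v$ and $\|b-1\|_\J<\epsilon$. This proves (O) for every ideal, in particular for $\K$. By Lemma \ref{charts}, the orbit is a submanifold modelled on $\M$.

\smallskip
\emph{Step 4: the orbit is closed.} Let $(v_j)$ be a sequence in the orbit that converges in $X$. Passing to a subsequence, we may assume that $\|v_{j+1}-v_j\|$ is smaller than the number $\gamma$ that (O) assigns to $\epsilon=2^{-j}$ for $\UK$. Since $\rho$ is isometric, we can write inductively $v_j=\rho(u_j)v$, with $u_{j+1}=u_jb_j$ and $\|b_j-1\|<2^{-j}$. Then $(u_j)$ converges to some $u\in\UK$, and $v_j\to\rho(u)v$.
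\end{proof}

\noi The converse statements rest on the next lemma. It uses only that $\g$ is a closed real Lie subalgebra of $\K_{sh}$. Distances are measured in the uniform norm.

\begin{lemma}\label{gap}
Let $N\subseteq\h$ be a closed subspace of finite codimension. Suppose that $\dist(x,\g)<1/5$ for every $x\in(\K_N)_{sh}$ of norm one and rank at most two. Then $\K_M\subseteq\gc$ for some closed subspace $M$ of finite codimension.
\end{lemma}
\begin{proof}
Take a unit vector $e_0\in N$. There is a hermitian $h\in i\g$ with $\|h-e_0\otimes e_0\|<1/5$. By the min-max principle,
\[ h=\lambda p+h',\qquad p=e\otimes e,\quad \|e\|=1,\quad \lambda>4/5,\quad h'p=ph'=0,\quad \|h'\|\le1/5 . \]
Since $\lambda(1-e_0\otimes e_0)e=(1-e_0\otimes e_0)(h-e_0\otimes e_0)e$, we have $\|(1-e_0\otimes e_0)e\|<1/4$. Thus
\begin{equation}\label{angle}
|\PI{e_0}{e}|>3/4 .
\end{equation}

The space $\K$ is the direct sum of $p\K(1-p)$, $(1-p)\K p$ and $\{x\in\K:xp=px\}$. These subspaces are invariant under $D=[h,\cdot\,]$, which acts on them by
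\[ x\mapsto\lambda x-xh',\qquad x\mapsto h'x-\lambda x,\qquad x\mapsto[h',x], \]
respectively. The spectra of the three restrictions lie in the disjoint discs $|z-\lambda|\le1/5$, $|z+\lambda|\le1/5$ and $|z|\le2/5$. By Runge's theorem, the Riesz projection $x\mapsto px(1-p)$ is a norm limit of polynomials in $D$. It therefore leaves $\gc$ invariant.

Consider the closed complex subspace
\[ M=\{\,\xi\in\h \,:\, \xi\perp e,\ e\otimes\xi\in\gc\,\}. \]
For $y\in\g$ we have $py(1-p)=e\otimes(1-p)y^*e$, so that $(1-p)y^*e\in M$. Suppose that some unit vector $\xi\in N$ is orthogonal to $M$, $e$ and $e_0$. Then $\PI{y\xi}{e}=0$ for all $y\in\g$. The hypothesis, applied to $x=e_0\otimes\xi-\xi\otimes e_0$, gives $y\in\g$ with $\|x-y\|<1/5$. Hence
\[ |\PI{e_0}{e}|=|\PI{(x-y)\xi}{e}|<1/5, \]
contradicting (\ref{angle}). So $M^\perp$ meets $N\cap\{e,e_0\}^\perp$ only in $0$, and $M$ has finite codimension.

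For $\xi,\eta\in M$, the algebra $\gc$ contains
\[ [\xi\otimes e,\,e\otimes\eta]=\xi\otimes\eta-\PI{\xi}{\eta}\,p . \]
If $(\xi_j)$ is an orthonormal sequence in $M$, then $\frac1m\sum_{j\le m}\xi_j\otimes\xi_j-p$ lies in $\gc$ and tends to $-p$. Thus $p\in\gc$. It follows that $\xi\otimes\eta\in\gc$ for all $\xi,\eta\in M$, and so $\K_M\subseteq\gc$.
\end{proof}

\begin{remark}\label{sequence}
Suppose that $v$ does not have finite support. Apply Lemma \ref{gap} repeatedly, with $N$ the orthogonal complement of the ranges of the operators already chosen. This produces operators $x_n\in\F_{sh}$ of rank at most two, with mutually orthogonal ranges, such that
\[ \|x_n\|=1,\qquad \dist(x_n,\g)\ge1/5 . \]
For every bounded real sequence $(t_n)$, the series $\sum_n t_nx_n$ converges strongly to a skew-hermitian operator of norm $\sup_n|t_n|$.
\end{remark}

\subsection{When is $\UJ(v)$ a submanifold of $X$? The case $\J\neq\K$}

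We shall reduce each geometric condition to the following one.
\begin{itemize}
\item[(A)] There is $C>0$ such that every $x\in\F_{sh}$ with $\|x\|\le1$ lies in the uniform closure of $\g+\{y\in\J:\|y\|_\J\le C\}$.
\end{itemize}

\begin{lemma}\label{random}
Assume that $\J\ne\K$. If {\rm(A)} holds, then $v$ has finite support.
\end{lemma}
\begin{proof}
Suppose not, and take $(x_n)$ as in Remark \ref{sequence}. By the Hahn-Banach theorem there are $a_n\in\So$ such that $\|a_n\|_1=1$, the functional $\re\Tr(a_n\,\cdot)$ vanishes on $\g$, and $\re\Tr(a_nx_n)\ge1/5$. For a choice of signs $\theta\in\{-1,1\}^m$ put
\[ x_\theta=\sum_{n=1}^m\theta_nx_n,\qquad a_\theta=\sum_{n=1}^m\theta_na_n . \]
Fix $k\ge1$. By (\ref{sk}), an operator $y$ with $\|y\|_\J\le C$ is the sum of an operator of rank at most $k$ and norm at most $C$, and an operator of norm at most $C/\varphi_\J(k+1)$. Since $\|x_\theta\|=1$ and $\|a_\theta\|_1\le m$, condition (A) gives
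\[ \re\Tr(a_\theta x_\theta)\le\sup_{\|y\|_\J\le C}|\Tr(a_\theta y)|\le C\sqrt k\,\|a_\theta\|_2+\frac{Cm}{\varphi_\J(k+1)} . \]
We average over $\theta$. The mean of the left side is $\sum_{n\le m}\re\Tr(a_nx_n)\ge m/5$. The mean of $\|a_\theta\|_2^2$ is $\sum_{n\le m}\|a_n\|_2^2\le m$. Hence
\[ \frac m5\le C\sqrt{km}+\frac{Cm}{\varphi_\J(k+1)} . \]
Letting $m\to\infty$ we find $\varphi_\J(k+1)\le5C$ for every $k$. This is impossible when $\J\ne\K$.
\end{proof}

\begin{lemma}\label{baire}
If $\UJ(v)$ is locally closed in $X$, then $\UJ(v)=\UK(v)$. If $\UJ(v)=\UK(v)$, then {\rm(A)} holds.
\end{lemma}
\begin{proof}
Since $\UJ$ is dense in $\UK$, the closure of $\UJ(v)$ contains $\UK(v)$. So if $\UJ(v)$ is open in its closure, then $\Omega=\{u\in\UK:\rho(u)v\in\UJ(v)\}$ is a nonempty open subset of $\UK$, and $\UJ\Omega=\Omega$. For every $u\in\UK$ the open set $u\Omega^{-1}$ meets $\UJ$, whence $u\in\Omega$. This proves the first assertion.

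Now assume that the orbits are equal, that is, $\UK=\UJ G$. With $r$ as in Lemma \ref{log}, put
\[ B_n=\{\,b\in\UJ\,:\,\|b-1\|<r/4,\ \|b-1\|_\J\le n\,\}. \]
If $(w_k)$ is a sequence in $\UF$ that is dense in $\UK$, then $\UK=\bigcup_{k,n}w_kB_nG$. By Baire's theorem, the closure of some $B_nG$ in $\UK$ has nonempty interior. This interior contains a point $b_0g_0$ with $b_0\in B_n$ and $g_0\in G$. Multiplying by $b_0^*$ on the left and $g_0^*$ on the right, we see that the closure of $b_0^*B_nG$ is a neighborhood of $1$. Choose $0<t<r/2$ so that it contains $e^x$ for all $x\in\K_{sh}$ with $\|x\|\le t$.

For such $x$, write $e^x=\lim_j u_j$, where $u_j=c_jg_j$, $c_j\in b_0^*B_n$ and $g_j\in G$. Then $\|u_j-g_j\|<r/2$ and $\|u_j-g_j\|_\J\le2n$. For large $j$ we have $\|u_j-1\|<r/2$, and hence $\|g_j-1\|<r$. By Lemma \ref{log}, $\log g_j\in\g$ and $\|\log u_j-\log g_j\|_\J\le4n$. Since $\log u_j\to x$ uniformly, (A) holds with $C=4n/t$.
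\end{proof}

\noi We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\J\neq\K$ be a symmetrically-normed ideal, let $\rho$ be a representation of $\UK$ on a Banach space $X$, and let $v\in X$. The following are equivalent.
\begin{itemize}
\item[i)] $v$ has finite support.
\item[ii)] The quotient topology of $\UJ(v)$ is the topology inherited from $X$.
\item[iii)] The tangent spaces of $\UJ(v)$ are closed in $X$.
\item[iv)] The tangent spaces of $\UJ(v)$ are complemented in $X$.
\item[v)] $\UJ(v)$ is a submanifold of $X$.
\item[vi)] $\UJ(v)$ is a quasi submanifold of $X$.
\item[vii)] $\UJ(v)$ is closed in $X$.
\item[viii)] $\UJ(v)$ is locally closed in $X$.
\item[ix)] $\UJ(v)=\UK(v)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{suff}, i) implies all the other conditions. By Lemma \ref{random}, it suffices to derive (A) from each of them.

Condition iv) implies iii), and so does ii), by Lemma \ref{openclosed}. Assume iii). The open mapping theorem gives $C_1$ such that for each $x\in\J_{sh}$ there is $y\in\J_{sh}$ with $x-y\in\g$ and
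\[ \|y\|_\J\le C_1\|\delta(x)\|\le C_1\|d\rho\|\,\|v\|\,\|x\| . \]
Thus (A) holds. Each of v), vi) and vii) implies viii). By Lemma \ref{baire}, viii) implies ix), and ix) implies (A).
\end{proof}

\subsection{When is $\UK(v)$ a submanifold of $X$?}

We keep the labels i)--viii) for the conditions of Theorem \ref{main}, now with $\J=\K$.

\begin{lemma}\label{lower}
Let $\J=\K$. Condition {\rm viii)} implies {\rm ii)}, and each of {\rm ii)--viii)} implies {\rm iii)}. If {\rm iii)} holds and $v$ does not have finite support, then the sequence of Remark \ref{sequence} satisfies $\inf_n\|\delta(x_n)\|>0$.
\end{lemma}
\begin{proof}
The orbit $\UK(v)$ is separable, being a continuous image of $\UK$. If it is locally closed in $X$, it is also completely metrizable, and Theorem \ref{effros} gives ii). As before, v)--vii) imply viii), while ii) and iv) imply iii). Finally, iii) and the open mapping theorem give $c>0$ with $\|\delta(x)\|\ge c\dist(x,\g)$ for all $x\in\K_{sh}$.
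\end{proof}

\begin{theorem}\label{mainK}
Let $\rho$ be a representation of $\U$ on a Banach space $X$, and let $v\in X$. The following are equivalent: $v$ has finite support; the tangent spaces of $\UK(v)$ are complemented in $X$; $\UK(v)$ is a submanifold of $X$.

If $X$ contains no isomorphic copy of $\ell^\infty$, for instance if $X$ is separable, then all the conditions {\rm i)--viii)} are equivalent for $\J=\K$.
\end{theorem}
\begin{proof}
In view of Proposition \ref{suff}, we need only prove that the support is finite. Suppose that one of ii)--viii) holds, but the support of $v$ is not finite. As $d\rho$ is defined on $\B_{sh}$, Remark \ref{sequence} gives a bounded operator on the real space $\ell^\infty$,
\[ S:\ell^\infty\to X,\qquad S(t)=\delta\Big(\sum_n t_nx_n\Big). \]
By Lemma \ref{lower}, the images $\delta(x_n)$ of the unit vectors are bounded away from zero. So $X$ contains a copy of $\ell^\infty$ by Theorem \ref{rosenthal}. This proves the last assertion.

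If iv) or v) holds, there is a separable complemented subspace $X_0\subseteq X$ containing $\delta(\K_{sh})$. Under iv), take $X_0=\delta(\K_{sh})$. Under v), let $\phi$ be a chart at $v$ which takes the orbit locally onto a complemented subspace $Y_0$, and put $X_0=(d\phi_v)^{-1}Y_0$. The space $Y_0$ is separable because the orbit is, and differentiating $s\mapsto\phi(\rho(e^{sx})v)$ at $s=0$ shows that $\delta(\K_{sh})\subseteq X_0$.

Let $\Pi$ be a bounded projection onto $X_0$. The operator $\Pi S$ also sends the unit vectors to the vectors $\delta(x_n)$. By Theorem \ref{rosenthal}, the separable space $X_0$ contains a copy of $\ell^\infty$, which is absurd.
\end{proof}

\begin{remark}
Here $\rho$ must be defined on all of $\U$. Indeed, let $p$ be a projection of infinite rank and corank, and let $\UK$ act by conjugation on $X=\CC p+\K$. The tangent space of $\UK(p)$ at $p$ consists of the hermitian compact operators that are codiagonal with respect to $p$. It is complemented in $X$, although $p$ does not have finite support.

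The restriction on $X$ in the last assertion cannot be dropped either, as \cite[Theorem 3.16]{CD} shows. We have no general criterion for $\UK(v)$ to be a quasi submanifold when $X$ contains $\ell^\infty$. Theorem \ref{quasi} gives one for left orbits of pinching operators.
\end{remark}

\section{Orbits in $\BI$}

Let $\I$ and $\J$ be two symmetrically-normed ideals. For $x\in\B$ and $u\in\U$, consider the operators $L_xy=xy$, $R_xy=yx$ and $Ad_uy=uyu^*$ on $\I$. The maps $T\mapsto L_uTL_{u^*}$ and $T\mapsto Ad_uTAd_{u^*}$ define isometric, norm continuous representations of $\U$ on $\BI$. We denote the corresponding orbits by
\[ \UJ(T)=\{L_uTL_{u^*}:u\in\UJ\},\qquad \mathcal{O}_\J(T)=\{Ad_uTAd_{u^*}:u\in\UJ\}, \]
and call them the \emph{left} and the \emph{adjoint} orbit.

\subsection{Which orbits are submanifolds of $\BI$?}

\begin{theorem}\label{allT}
Let $T\in\BI$. Then $\UJ(T)$ is a submanifold of $\BI$ if and only if there are $b\in\B$ and a finite rank projection $f$ such that $S=T-R_b$ has range in $f\I$ and vanishes on $(1-f)\F$. When $\F$ is dense in $\I$, this means that
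\[ T(y)=yb+\sum_{k=1}^m f_k\,y\,b_k \]
for some $f_1,\dots,f_m\in\F$ and $b,b_1,\dots,b_m\in\B$. If $\J\ne\K$, the condition is equivalent to each of {\rm ii)--ix)} of Theorem \ref{main}.
\end{theorem}
\begin{proof}
By Theorems \ref{main} and \ref{mainK}, we must identify the operators $T$ that commute with $L_x$ for all $x\in\K_M$, where $M=(1-f)\h$ for some finite rank projection $f$.

Let $T$ be such an operator, and fix a unit vector $e\in M$. Since $T$ commutes with $L_{e\otimes e}$, there is $b\in\B$ with $T(e\otimes\eta)=e\otimes b^*\eta=(e\otimes\eta)b$ for all $\eta$. Applying $L_{\xi\otimes e}$ with $\xi\in M$, we see that $S=T-R_b$ vanishes on $(1-f)\F$. For $x\in\K_M\cap\F$ and $y\in\I$ we then have $xS(y)=S(xy)=0$, so $S(y)\in f\I$. Conversely, these two properties of $S$ give $L_xS=SL_x=0$ for $x\in\K_M\cap\F$, and hence for $x\in\K_M$.

If $\F$ is dense in $\I$, the two properties say that $S=L_fSL_f$. Let $(\zeta_k)$ be an orthonormal basis of $f\h$. Then $S(\zeta_l\otimes\eta)=\sum_k\zeta_k\otimes b_{kl}^*\eta$ for certain $b_{kl}\in\B$, that is, $S=\sum_{k,l}L_{\zeta_k\otimes\zeta_l}R_{b_{kl}}$. In the other direction, take for $f$ the projection onto the span of the ranges of all the $f_k$ and $f_k^*$.
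\end{proof}

\noi In the rest of this section $\I=\mathfrak{S}_\Phi$, and $P$ is the pinching operator of a family $\{p_i\}_1^w$. It is a contraction on $\I$ (see \cite[p.~82]{GK}). Put $D_x=[L_x,P]$ for $x\in\B$. Then
\begin{equation}\label{Dx}
D_x(\xi\otimes\eta)=([x,p_i]\xi)\otimes\eta\qquad(\xi\in\h,\ \eta\in p_i\h,\ i\ge1).
\end{equation}
Since $[x,p_0]=0$ once $x$ commutes with $p_1,p_2,\dots$, it follows that $D_x=0$ exactly when $x$ is block diagonal, that is, commutes with every $p_i$.

\begin{theorem}\label{pinch}
Let $\J$ be any symmetrically-normed ideal, and let $N$ be either $\UJ(P)$ or $\mathcal{O}_\J(P)$. Then $N$ is a submanifold of $\BI$ if and only if {\rm(\ref{cond})} holds. If $\J\ne\K$, this is equivalent to each of {\rm ii)--ix)} of Theorem \ref{main} for $N$.
\end{theorem}
\begin{proof}
In both cases $\g$ consists of the block diagonal elements of $\K_{sh}$. For the left orbit this was just noted. For the adjoint orbit, $x\in\g$ means that $P([x,y])=[x,P(y)]$ for all $y\in\I$, which holds when $x$ is block diagonal. Conversely, take $y=\xi\otimes\xi$ with $\xi\in p_i\h$ and $i\ge1$. Then $(1-p_i)[x,y]p_i=0$, so $(1-p_i)x\xi=0$. As $x^*=-x$, it commutes with $p_i$.

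If $M\ne0$ and all the elements of $\K_M$ commute with $p_i$, then $M\subseteq p_i\h$ or $M\perp p_i\h$. The second alternative cannot hold for all $i\ge0$. Hence $P$ has finite support if and only if some $1-p_i$, $i\geq 0$, has finite rank, which is (\ref{cond}). Now apply Theorems \ref{main} and \ref{mainK}.
\end{proof}

\subsection{When is $\UK(P)$ a quasi submanifold of $\BI$?}

For $x\in\B$ let $E(x)=\sum_{i=0}^wp_ixp_i$, the sum converging strongly, and put $\widetilde x=x-E(x)$. The map $E$ is a contractive projection onto the block diagonal operators, and it preserves $\K$. For $\I=\K$, estimates like the one in the next lemma appear in \cite[Section 3.2]{CD}.

\begin{lemma}\label{inverse}
Assume that $w<\infty$, or $\I=\K$, or $\I=\So$. Then there are a bounded real linear map $Z:\BI\to\B$ and a constant $C$ such that
\[ Z(D_x)=\widetilde x\quad(x\in\B_{sh}),\qquad \|\widetilde u\|\le C\,\|L_uPL_{u^*}-P\|\quad(u\in\U). \]
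\end{lemma}
\begin{proof}
We first construct a bounded linear map $Z_0:\BI\to\B$ in each case.

If $w<\infty$, choose unit vectors $\eta_i\in p_i\h$ and put $Z_0(T)\xi=\sum_{i=1}^wT(p_i\xi\otimes\eta_i)\eta_i$. By (\ref{Dx}), $Z_0(D_x)=\widetilde x(1-p_0)$.

If $\I=\K$, put $Z_0(T)=T^{**}(1)\in\K^{**}=\B$. The second adjoints of $L_x$ and $P$ are given on $\B$ by the same formulas. So again $Z_0(D_x)=x(1-p_0)-E(x)(1-p_0)=\widetilde x(1-p_0)$.

If $\I=\So$, define $Z_0(T)$ by $\Tr(Z_0(T)y)=-\Tr(T(y))$ for $y\in\So$. We have $\Tr(xP(y))=\Tr((1-p_0)E(x)y)$ and $\Tr(P(xy))=\Tr((1-p_0)xy)$. Hence $Z_0(D_x)=(1-p_0)\widetilde x$.

Since $p_0\widetilde xp_0=0$, for every $x\in\B$ we obtain
\[ \widetilde x=Z_0(D_x)+\big(p_0Z_0(D_{x^*})\big)^*\qquad\text{or}\qquad \widetilde x=Z_0(D_x)+\big(Z_0(D_{x^*})p_0\big)^*, \]
the second formula being the one for the trace class. For skew-hermitian $x$ we have $D_{x^*}=-D_x$, so these formulas define $Z$. For unitary $u$ we have $\|D_u\|=\|D_{u^*}\|=\|L_uPL_{u^*}-P\|$, which gives the inequality.
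\end{proof}

\begin{lemma}\label{flat}
Assume that $w=\infty$ and that $\I$ is neither $\K$ nor $\So$. Then there are rank one projections $e_n$ with $\|E(e_n)\|=1/n$ and $\|D_{e_n}\|\to0$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_\I$. We know that $\varphi(n)\to\infty$. Since $\varphi$ is subadditive, $\varphi(n)/n$ tends to its infimum $c$. Averaging over cyclic permutations gives
\[ \Phi(s_1,\dots,s_n,0,\dots)\ge\frac{\varphi(n)}{n}\sum_{k\le n}s_k\ge c\sum_{k\le n}s_k\qquad(s_k\ge0). \]
As $\I\ne\So$, we must have $c=0$.

Choose unit vectors $\xi_i\in p_i\h$, and put $\alpha=n^{-1/2}\sum_{i=1}^n\xi_i$ and $e_n=\alpha\otimes\alpha$. Clearly $\|E(e_n)\|=1/n$. Let $\|y\|_\I\le1$. We estimate the two terms of $D_{e_n}(y)=e_nP(y)-P(e_ny)$.

Put $d=P(y)^*$. The vectors $d\xi_i\in p_i\h$ are orthogonal, so (\ref{sk}) gives
\[ \|e_nP(y)\|_\I^2=\|d\alpha\|^2=\frac1n\sum_{i=1}^n\|d\xi_i\|^2\le\frac1n\sum_{k=1}^ns_k(d)^2\le\frac1n\sum_{k=1}^n\frac1{\varphi(k)^2}. \]
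Next, $P(e_ny)=n^{-1/2}z$, where $z=\sum_{i=1}^n\xi_i\otimes p_iy^*\alpha$ has rank at most $n$ and $\|z\|_2\le1$. Split the Schmidt expansion of $z$ at the level $\tau=\varphi(n)^{-1/2}$. The part with singular values above $\tau$ has trace norm at most $1/\tau$. The remainder has $\I$-norm at most $\tau\varphi(n)$. Thus $\|z\|_\I\le2\varphi(n)^{1/2}$, and
\[ \|D_{e_n}\|\le\Big(\frac1n\sum_{k=1}^n\frac1{\varphi(k)^2}\Big)^{1/2}+2\Big(\frac{\varphi(n)}n\Big)^{1/2}\longrightarrow0. \qedhere \]
\end{proof}

\begin{theorem}\label{quasi}
Let $\I=\mathfrak{S}_\Phi$, and let $P$ be the pinching operator of a family $\{p_i\}_1^w$. The following are equivalent.
\begin{itemize}
\item[a)] $w<\infty$, or $\I=\K$, or $\I=\So$.
\item[b)] The quotient topology of $\UK(P)$ is the topology inherited from $\BI$.
\item[c)] The tangent spaces of $\UK(P)$ are closed in $\BI$.
\item[d)] $\UK(P)$ is a quasi submanifold of $\BI$.
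\item[e)] The full orbit $\U(P)=\{L_uPL_{u^*}:u\in\U\}$ is a submanifold of $\BI$, and its topology is the quotient topology.
\end{itemize}
\end{theorem}
\begin{proof}
Assume a). Let $u\in\U$ satisfy $t:=\|\widetilde u\|<1$. Then $d=E(u)$ is invertible and $1-t\le|d|\le1$. So $g=d|d|^{-1}$ is a block diagonal unitary with $\|u-g\|\le2t$, and $g\in\UK$ if $u\in\UK$. The unitary $b=ug^*$ satisfies $L_bPL_{b^*}=L_uPL_{u^*}$. By Lemma \ref{inverse}, whenever $L_uPL_{u^*}$ is close enough to $P$ this construction applies, and
\[ \|b-1\|\le2C\,\|L_uPL_{u^*}-P\| . \]
Thus (O) holds for both $\UK(P)$ and $\U(P)$. Put $\M=\{x\in\B_{sh}:E(x)=0\}$. Composing $Z$ with the projection of $\B$ onto $\M$ gives a bounded left inverse of $\delta|_\M$. Lemma \ref{charts}, applied with $\Gamma=\UK$ and with $\Gamma=\U$, now yields d) and e).

By Lemma \ref{lower}, d) implies b), and b) implies c). It remains to show that c) and e) fail when a) does. Take $e_n$ as in Lemma \ref{flat}, with $n\ge2$. For every block diagonal $g$ and every $x\in\B$ we have $\|x-g\|\ge\|\widetilde x\|/2$. Hence $\dist(ie_n,\g)\ge1/4$, while $\delta(ie_n)\to0$. By the open mapping theorem, c) fails. Similarly, the unitaries $u_n=1-2e_n$ are at distance at least $1/2$ from all block diagonal unitaries, while $\|L_{u_n}PL_{u_n^*}-P\|=2\|D_{e_n}\|\to0$. So $\U(P)$ does not satisfy (O), and e) fails.
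\end{proof}

\section{Application to the unitary orbit of a non-normal operator}

For the full group $\U$, the orbit of $a\in\B$ has local cross sections, or is a submanifold of $\B$, exactly when $a$ generates a finite dimensional C$^*$-algebra \cite{DF,AS}. For the groups $\UJ$, the criteria known to us concern normal operators. B\'ona \cite{Bo} and Belti\c t\u a and Ratiu \cite{BR} showed that the quotient and norm topologies agree on orbits of hermitian operators of finite rank. Larotonda \cite[Lemma 2.7]{La} observed that the restricted and full orbits of such an operator coincide. The necessity of finite rank was proved for compact normal operators in \cite[Section 6]{CD}. Grabowski, Ku\'s, Marmo and Shulman \cite{GKMS} showed that the full orbit of a hermitian trace class operator is closed only if its rank is finite. Finally, Belti\c t\u a and Larotonda \cite{BL} proved, for a normal operator in an ideal $\I$ and any $\J$, that closedness of the orbit, closedness of its tangent spaces, existence of local cross sections and the submanifold property are all equivalent to finiteness of the spectrum.

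Some of these works also study orbits inside the affine space $a+\J$ with $a\notin\J$, which our setting does not cover. In the linear setting, normality can be dispensed with, and several operators can be treated at once. The right condition is then finite rank, since quasinilpotent operators show that finite spectrum is not enough.

\begin{theorem}
Let $\J$ be a symmetrically-normed ideal, and let $\I$ be a symmetrically-normed ideal or $\B$. For $a=(a_1,\dots,a_m)\in\I^m$ put
\[ \UJ(a)=\{\,(ua_1u^*,\dots,ua_mu^*)\,:\,u\in\UJ\,\}. \]
Then $\UJ(a)$ is a submanifold of $\I^m$ if and only if every $a_j$ belongs to $\CC1+\F$. If $\J\ne\K$, or if all the $a_j$ are compact, this is also equivalent to each of {\rm ii)--viii)} of Theorem \ref{main}.
\end{theorem}
\begin{proof}
Conjugation is a representation of $\U$ on $\I^m$. An operator commutes with $\K_M$ exactly when $M$ reduces it and its restriction to $M$ is a scalar. Hence $a$ has finite support if and only if every $a_j$ lies in $\CC1+\F$. Theorems \ref{main} and \ref{mainK} give all the assertions except the last one for $\J=\K$.

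So let $\J=\K$, let the $a_j$ be compact, and assume one of ii)--viii). If $a$ does not have finite support, Lemma \ref{lower} gives $\inf_n\|\delta(x_n)\|>0$. However, $x_n=-x_n^*$ tends strongly to zero, so $\|[x_n,a_j]\|\to0$ for each $j$. These commutators have rank at most four, whence $\|[x_n,a_j]\|_\I\le4\|[x_n,a_j]\|\to0$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} E. Andruchow, G. Larotonda, \emph{The rectifiable distance in the unitary Fredholm group}, Studia Math. 196 (2010), 151--178.

\bibitem{ALR} E. Andruchow, G. Larotonda, L. Recht, \emph{Finsler geometry and actions of the $p$-Schatten unitary groups}, Trans. Amer. Math. Soc. 362 (2010), 319--344.

\bibitem{AS} E. Andruchow, D. Stojanoff, \emph{Geometry of unitary orbits}, J. Operator Theory 26 (1991), 25--41.

\bibitem{BL} D. Belti\c t\u a, G. Larotonda, \emph{Unitary group orbits versus groupoid orbits of normal operators}, arXiv:2111.04238.

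\bibitem{BR} D. Belti\c t\u a, T. S. Ratiu, \emph{Symplectic leaves in real Banach Lie-Poisson spaces}, Geom. Funct. Anal. 15 (2005), 753--779.

\bibitem{Bo} P. B\'ona, \emph{Some considerations on topologies of infinite dimensional unitary coadjoint orbits}, J. Geom. Phys. 51 (2004), 256--268.

\bibitem{Bour} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem{CD} E. Chiumiento, M. E. Di Iorio y Lucero, \emph{Geometry of unitary orbits of pinching operators}, J. Math. Anal. Appl. 402 (2013), 103--118. Numbering refers to the May 2011 version, arXiv:1105.1686.

\bibitem{DF} D. Deckard, L. A. Fialkow, \emph{Characterization of Hilbert space operators with unitary cross sections}, J. Operator Theory 2 (1979), 153--158.

\bibitem{Ef} E. G. Effros, \emph{Transformation groups and C$^*$-algebras}, Ann. of Math. 81 (1965), 38--55.

\bibitem{GK} I. C. Gohberg, M. G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

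\bibitem{GKMS} J. Grabowski, M. Ku\'s, G. Marmo, T. Shulman, \emph{Geometry of quantum dynamics in infinite dimension}, arXiv:1711.06486.

\bibitem{La} G. Larotonda, \emph{Unitary orbits in a full matrix algebra}, Integral Equations Operator Theory 54 (2006), 511--523.

\bibitem{Ol} G. I. Olshanski, \emph{Unitary representations of the infinite-dimensional classical groups $U(p,\infty)$, $SO_0(p,\infty)$, $Sp(p,\infty)$ and the corresponding motion groups}, Funct. Anal. Appl. 12 (1978), 185--195.

\bibitem{Ro} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.

\bibitem{ST} V. S. Shulman, Yu. V. Turovskii, \emph{Joint spectral radius, operator semigroups, and a problem of W. Wojty\'nski}, J. Funct. Anal. 177 (2000), 383--441.

\bibitem{Wo} W. Wojty\'nski, \emph{Banach-Lie algebras of compact operators}, Studia Math. 59 (1977), 263--273.

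\end{thebibliography}

\end{document}
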